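\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathrm k}
\newcommand{\CC}{\mathcal C}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Regularity and cohomological dimension]{Maximal regularity of linearly presented squarefree monomial ideals and a question of Dao and Takagi}
\author{Claude}
\date{Autonomous unpublished manuscript}

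\begin{document}

\begin{abstract}
We determine the largest regularity of a linearly presented squarefree monomial ideal generated in degree $d\ge 3$ when the number of variables is large. We also prove the bound on cohomological dimension proposed by Dao and Takagi for every ideal with $(S_2)$ quotient in a regular local ring containing a field.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how large the Castelnuovo--Mumford regularity of a linearly presented squarefree monomial ideal can be.

\begin{thm}\label{thm_main}
Let $I\subseteq S=\kk[x_1,\ldots,x_n]$ be a linearly presented ideal generated by $\mu\ge1$ squarefree monomials of degree $d\ge 2$.
\begin{enumerate}
\item For every $n$,
$$\reg(I)\le \Big(1-\frac{1}{\lceil d/2\rceil}\Big)n+d\ln\mu+2.$$
\item If $d\ge4$ is even and $n\ge 2^{20d}$, then
$$\reg(I)\le\left\lfloor\frac{(d-2)n+4}{d}\right\rfloor+1.$$
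\item If $d\ge3$ is odd and $n\ge 6(d+1)^2$, then
$$\reg(I)\le\left\lfloor\frac{(d-1)n}{d+1}\right\rfloor+1.$$
\end{enumerate}
The bounds in {\rm(2)} and {\rm(3)} are attained for all such $n$ and $d$, over every field.
\end{thm}

The closest earlier result is due to Dao and Vu \cite[Theorem 1.1]{DV}. They state the bound $\max\{d,\lfloor (d-1)n/(d+1)\rfloor+1\}$ for all $n$ and $d$, and leave its sharpness for even $d$ open. Theorem \ref{thm_main} lowers the coefficient of $n$ for even $d$ from $(d-1)/(d+1)$ to $(d-2)/d$, and gives the exact maximum for large $n$ when $d\ge4$.

The bound in (3) is the one stated in \cite{DV}, but it needs a new proof and some restriction on $n$. Indeed, the statement in \cite{DV} fails at $n=2d+1$ for every $d\ge2$; the smallest counterexample is the edge ideal of the pentagon. See Example \ref{exam_cycle}. None of our proofs relies on \cite{DV}.

For an ideal $I$ of a Noetherian ring $S$, the cohomological dimension $\cd(S,I)$ is the largest $q$ with $H^q_I(S)\ne0$. If $I$ is a squarefree monomial ideal with Alexander dual $I^\vee$, then $\cd(S,I)=\pd(S/I)=\reg(I^\vee)$ by \cite{SW,T}. Moreover, $S/I$ is $(S_2)$ of codimension $d$ exactly when $I^\vee$ is linearly presented and generated in degree $d$ \cite[Corollary 3.7]{Y}. So Theorem \ref{thm_main} has a dual form.

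\begin{cor}
Let $n,d$ be as in part {\rm(2)} or {\rm(3)} of Theorem \ref{thm_main}. The bound given there is the maximum of $\pd(S/I)=\cd(S,I)$ over all squarefree monomial ideals $I$ of height $d$ such that $S/I$ satisfies $(S_2)$.
\end{cor}

The work of Dao and Vu was motivated by a question on arbitrary ideals. Let $S$ be an $n$-dimensional regular local ring containing a field, and let $I$ have pure height $c\ge1$. Faltings \cite{F} showed that $\cd(S,I)\le n-\lfloor (n-1)/c\rfloor$. Huneke and Lyubeznik \cite{HL} obtained the bound \eqref{eq_DT} below when $S/I$ is normal. For $S/I$ of positive dimension satisfying only $(S_2)$, Dao and Takagi proved $\cd(S,I)\le n-1-\lfloor (n-2)/c\rfloor$, and asked whether \eqref{eq_DT} still holds when $S$ is excellent \cite[Theorem 3.8 and Question 3.10]{DT}. We show that it does, with no monomial or excellence hypothesis.

\begin{thm}\label{thm_cd}
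Let $S$ be an $n$-dimensional regular local ring containing a field, and let $I$ be a proper ideal of height $c\ge1$. If $S/I$ satisfies $(S_2)$, then
\begin{equation}\label{eq_DT}
\cd(S,I)\le n-\left\lfloor\frac{n}{c+1}\right\rfloor-\left\lfloor\frac{n-1}{c+1}\right\rfloor.
\end{equation}
\end{thm}

For squarefree monomial ideals, \eqref{eq_DT} also follows by duality from the subadditivity of maximal shifts, proved by Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW}. To our knowledge this was the best valid bound on the regularity for $d\ge3$. Its leading term is again $(d-1)n/(d+1)$. We deduce Theorem \ref{thm_cd} from an analogue of subadditivity for the local cohomology of an arbitrary ideal (Theorem \ref{thm_sub}).

The case $d=2$ behaves differently from the others. Dao, Huneke and Schweig \cite{DHS} proved that $\reg(I)=O(\log n)$, while the regularity is unbounded; see Constantinescu, Kahle and Varbaro \cite{CKV}. Since $\mu\le n^d$, part (1) of Theorem \ref{thm_main} extends the logarithmic estimate to all degrees, and parts (2) and (3) show that an unbounded error term occurs only for $d=2$. For primary monomial ideals, sharp bounds were found by Dao and Eisenbud \cite{DE}. For Faltings' bound in mixed characteristic, see \cite{Ba}.

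Theorem \ref{thm_main} is proved in Section \ref{sec_mon} and Theorem \ref{thm_cd} in Section \ref{sec_cd}. The two sections are independent.

\section{Squarefree monomial ideals with linear first syzygies}\label{sec_mon}

Let $V$ be a finite set of variables. We identify squarefree monomials with subsets of $V$, and write $y$, $A+y$, $A-y$ for $\{y\}$, $A\cup\{y\}$, $A\setminus\{y\}$. An \emph{ideal on $V$} is a squarefree monomial ideal $J\subseteq\kk[V]$, possibly zero or the unit ideal. Its \emph{members} are the squarefree monomials in it, and its \emph{generators} are its minimal members. A \emph{cover} of $J$ is a set that meets every generator. Let $m_t(J)$ be the number of generators of size greater than $t$. Let $b_i(J)$ be the dimension of $\Tor_i^{\kk[V]}(\kk[V]/J,\kk)$ in the multidegree $\prod_{x\in V}x$.

For disjoint $F,Y\subseteq V$, the \emph{minor} $J_{F,Y}$ is the ideal on $V\setminus(F\cup Y)$ whose members are the sets $w$ with $w\cup F\in J$. Each of its generators has the form $v\setminus F$, where $v$ is a generator of $J$ disjoint from $Y$. In particular $m_t(J_{F,Y})\le m_t(J)$. For a non-zero proper ideal $J$, Hochster's formula gives
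\begin{equation}\label{eq_reg}
\reg(J)=\max\{|W|-i+1\mid W\subseteq V,\ i\ge1,\ b_i(J_{\emptyset,V\setminus W})\ne0\}.
\end{equation}

We work in a class of ideals that is closed under taking minors.

\begin{defn}
An ideal $I$ belongs to $\CC_d$ if its generators have size at most $d$, and any two members $u,v$ of size at most $d$ are joined by a \emph{path}. This is a sequence $u=w_0,\ldots,w_r=v$ of members of size at most $d$, all contained in $u\cup v$, in which each step adds at most one variable and removes at most one variable.
\end{defn}

A linearly presented ideal generated in degree $d$ belongs to $\CC_d$. This is the connectedness criterion of \cite[Proposition 1.1]{BHZ} and \cite[Proposition 2.2]{DE}.

\begin{lem}\label{lem_path}
Let $I\in\CC_d$.
\begin{enumerate}
\item If every generator of $I$ has at least $s\ge0$ variables in $F\cup Y$, then $I_{F,Y}\in\CC_{d-s}$.
\item Let $u,v$ be members of size at most $d$, and let $A\subseteq u$ with $A\not\subseteq v$. There are $y\in A$ and a member $w\subseteq (u\cup v)-y$ with $|A\cup w|\le d+1$.
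\item Let $u$ be a member of size at most $d$, let $\emptyset\ne A\subseteq u$, and let $t\ge d+1-|A|$. There is $y\in A$ with $m_t(I_{u-y,y})\le(1-1/d)\,m_t(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A member can be shrunk to a generator one variable at a time, so it is enough to join two generators of the minor. Lift them to generators of $I$ disjoint from $Y$, join these by a path, and remove $F$ from every term. Each term loses at least $s$ variables.

(2) Let $w$ be the first term of a path from $u$ to $v$ that does not contain $A$, and take $y\in A\setminus w$. The union of $w$ and its predecessor contains $A$ and has size at most $d+1$.

(3) Assign a variable of $A$ to each generator $v$ of size greater than $t$, arbitrarily if $A\subseteq v$ and by (2) otherwise. Suppose that $y$ is assigned to $v$. Then either $y\in v$, or $v\setminus u$ contains a member $w\setminus u$ of $I_{u-y,y}$ of size at most $t$. So $v$ does not contribute to $m_t(I_{u-y,y})$. Choose the variable assigned most often.
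\end{proof}

Suppose that an ideal $J$ on $V$ and an index $i$ with $b_i(J)\neq0$ are given. We call a pair $(F,Y)$ of disjoint subsets of $V$ \emph{live} if $b_{i-|Y|}(J_{F,Y})\ne0$. The pair $(\emptyset,\emptyset)$ is live. If $(F,Y)$ is live then $F\notin J$, so $Y$ meets every member of $J$ contained in $F\cup Y$. The next lemma is a form of the usual recursion on links and deletions, used for instance in \cite{DHS}.

\begin{lem}\label{lem_live}
Assume that $b_i(J)\ne0$.
\begin{enumerate}
\item If $K\subseteq V$ and $b_i(J+(K))=0$, then $(K,\emptyset)$ is live.
\item If $(F,Y)$ is live and $x\in V\setminus (F\cup Y)$, then $(F+x,Y)$ or $(F,Y+x)$ is live. Hence $(F,Y)$ extends to a live pair with any prescribed union containing $F\cup Y$.
\item Let $(F,Y)$ be live and let $U$ be disjoint from $F\cup Y$. Suppose that $(F\cup U,Y)$ is not live, as happens when $F\cup U\in J$. Then there is a non-empty $A\subseteq U$ such that $(F\cup (A-y),Y+y)$ is live for every $y\in A$.
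\end{enumerate}
\end{lem}

\begin{proof}
The exact sequence
$$0\to \kk[V]/(J:K)\xrightarrow{\ \cdot K\ }\kk[V]/J\to \kk[V]/(J+(K))\to0$$
gives $b_i(J)\le b_i(J_{K,\emptyset})+b_i(J+(K))$, which proves (1). For a variable $x$ we have $b_i(J+(x))=b_{i-1}(J_{\emptyset,x})$. Applying both facts to $J_{F,Y}$ proves (2). For (3), choose $A\subseteq U$ minimal such that $(F\cup A,Y)$ is not live, and apply (2) to $(F\cup(A-y),Y)$ and $y$.
\end{proof}

Let $T_d(i)$ be the supremum of $|V|$ over all ideals $I\in\CC_d$ on $V$ with $b_j(I)\ne0$ for some $j\le i$. The following estimate is a case of subadditivity \cite{ABHMW}; we include its short proof.

\begin{lem}\label{lem_T}
For $d\ge1$ we have $T_d(0)=0$, $T_d(1)\le d$, and $T_d(i)\le T_d(i-2)+d+1$ for $i\ge2$. Hence $T_d(i)\le i+\lceil i/2\rceil(d-1)$.
\end{lem}

\begin{proof}
If $b_0(I)\ne0$ then $V=\emptyset$, and if $b_1(I)\ne0$ then $V$ is a generator. Let $b_j(I)\ne0$ with $2\le j\le i$. Apply Lemma \ref{lem_live}(3) to a generator $u$ to get $A\subseteq u$. The minors $I_{A-y,y}$ with $y\in A$ are non-zero, so some generator $v$ does not contain $A$. Take $y$ and $w$ as in Lemma \ref{lem_path}(2), and extend $(A-y,y)$ to a live pair $(F,Y)$ with union $A\cup w$. Since $Y$ meets $w$, we have $|Y|\ge2$. Thus $|V|\le d+1+T_d(i-2)$.
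\end{proof}

From now on $d\ge2$ and $a=\lceil d/2\rceil$. For odd $d$, we show that the recursion of Lemma \ref{lem_T} cannot stay tight while $T_d(i)>ai$.

\begin{prop}\label{prop_odd}
Let $d=2a-1\ge3$, and let $I\in\CC_d$ be an ideal on $V$ with $|V|\ge12a^2$. If $b_i(I)\ne0$, then $|V|\le ai$.
\end{prop}

\begin{proof}
Put $\delta_i=T_d(i)-ai$. By Lemma \ref{lem_T}, we have $\delta_i\le\delta_{i-2}$ and $\delta_i\le a-1$, and $\delta_i\le0$ for even $i$. We claim that $\delta_i=\delta_{i-2}>0$ is impossible for odd $i>10a$. Granting this, $\delta_i\le0$ for all $i\ge12a-3$. For smaller $i$ we have $T_d(i)<12a^2$, so the proposition follows.

Suppose that the claim fails for $i$. Choose $I\in\CC_d$ on a set $V$ of size $T_d(i)>ai$ with $b_i(I)\neq0$; this is possible because $T_d(i-1)\le a(i-1)$. Every live pair satisfies $|V|-|F\cup Y|\le T_d(i-|Y|)$. Therefore
\begin{equation}\label{eq_odd}
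\begin{aligned}
|Y|\ge1&\ \Longrightarrow\ |F\cup Y|>a,\\
|Y|\ge2&\ \Longrightarrow\ |F\cup Y|\ge2a,\\
|Y|\ge3&\ \Longrightarrow\ |F\cup Y|>3a.
\end{aligned}
\end{equation}
Apply Lemma \ref{lem_live}(3) to a generator $u$ to get $A\subseteq u$. Then $|A|>a$.

Fix $y\in A$, and let $w$ be a member of $I_{A-y,y}$ with $|w|\le2a-|A|$. Apply Lemma \ref{lem_live}(3) to $(A-y,y)$ and $w$. By \eqref{eq_odd}, the resulting subset is all of $w$, and $|w|=2a-|A|$. Suppose that $w'\ne w$ is another such member, and pick $y'\in w\setminus w'$. Extend the live pair $((A-y)\cup(w-y'),\{y,y'\})$ to a live pair $(F,Y)$ with union $A\cup w\cup w'$. Then $Y$ meets $w'$, so $|Y|\ge3$, while $|F\cup Y|\le4a-|A|<3a$. This contradicts \eqref{eq_odd}.

So for each $y\in A$ there is at most one such $w$. When it exists we have $|A\cup w|=2a>|u|$, and we pick $s_y\in w\setminus u$. By Lemma \ref{lem_path}(2), every generator disjoint from $A$ contains some $s_y$. Thus $A$ and the variables $s_y$ form a cover of size at most $4a$. Take a live pair whose union is this cover. Its minor lies in $\CC_{d-1}$ by Lemma \ref{lem_path}(1), so
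$$ai<|V|\le 4a+T_{d-1}(i)<\big(a-\tfrac12\big)i+5a.$$
This contradicts $i>10a$.
\end{proof}

The even case needs more notation. A set is \emph{small} if it has at most $a$ elements. An \emph{enlargement} of $I$ is an ideal generated by $I$ and a possibly empty family of small sets. A minor of an enlargement of $I$ is an enlargement of the corresponding minor of $I$. Define the \emph{excess} of an ideal $J$ on $V$ and the \emph{cost} of a pair by
$$e(J)=\max\{|V|-ai\mid b_i(J)\ne0\},\qquad \ell(F,Y)=|F\cup Y|-a|Y|,$$
where $\max\emptyset=-\infty$. Every live pair satisfies
\begin{equation}\label{eq_cost}
|V|-ai\le \ell(F,Y)+e(J_{F,Y}).
\end{equation}
When no index is specified, live pairs refer to the index $i$ with $e(J)=|V|-ai$.

\begin{lem}\label{lem_log}
Let $J$ be an enlargement of $I\in\CC_d$, and put $m=m_a(I)$. Then $e(J)\le0$ if $m=0$, and $e(J)\le a(1+d\ln m)$ if $m\ge1$. In particular, an ideal generated by small sets has excess at most $0$.
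\end{lem}

\begin{proof}
Denote the asserted bound by $\lambda(m)$. It is non-decreasing, and $\lambda(m')\le\lambda(m)-a$ whenever $m\ge1$ and $m'\le(1-1/d)m$. We use induction on $|V|$, and may assume that $J\ne0$ and $e(J)>-\infty$. By \eqref{eq_cost}, we are done if some live pair other than $(\emptyset,\emptyset)$ has cost at most $0$.

Apply Lemma \ref{lem_live}(3) to a generator $u$ of $J$ to get $A\subseteq u$. If $A$ is small, then $(A-y,y)$ has cost at most $0$. Otherwise $u$ is a generator of $I$, $m\ge1$, and $d+1-|A|\le a$. Choose $y\in A$ by Lemma \ref{lem_path}(3) with $t=a$, and extend $(A-y,y)$ to a live pair $(F,Y)$ with union $u$. If $|Y|\ge2$, its cost is at most $0$. If not, it is $(u-y,y)$, its cost is at most $a$, and $e(J_{u-y,y})\le\lambda(m)-a$ by induction.
\end{proof}

The next three lemmas, and Proposition \ref{prop_even}, assume that $d=2a\ge4$.

\begin{lem}\label{lem_low}
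If $J$ is an enlargement of $I\in\CC_d$ and $m_{a+1}(I)=0$, then $e(J)\le1$.
\end{lem}

\begin{proof}
Take a counterexample with $|V|$ minimal. By \eqref{eq_cost}, every live pair other than $(\emptyset,\emptyset)$ has positive cost. By Lemma \ref{lem_live}(2), $(F,\emptyset)$ is then live for every small $F$. Hence $J$ has no small member, $J=I$, and all generators have size $a+1$.

Suppose that two generators $u\ne v$ share at least two variables. Extend $(u\cap v,\emptyset)$ to a live pair $(F,Y)$ with union $u\cup v$. Then $|Y|\ge2$ and $|u\cup v|\le2a$, so the cost is not positive, a contradiction. Suppose next that $u$ and $v$ are disjoint. Lemma \ref{lem_path}(2) with $A=u$ gives a member inside $u\cup v$ containing neither $u$ nor $v$. A generator inside it has size $a+1\ge3$, so it shares two variables with $u$ or with $v$, which we have excluded. Thus any two generators share exactly one variable.

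If some variable $x$ lies in all generators, then $J_{x,\emptyset}$ is generated by small sets, and $e(J)\le1$ by \eqref{eq_cost}. Otherwise there are generators $u,v,w$ such that $x=u\cap v$, $y=u\cap w$ and $z=v\cap w$ are distinct. Extend $(\{x,y\},\emptyset)$ to a live pair $(F,Y)$ with union $u+z$. The set $Y$ meets $u$, and $|u+z|=a+2\le2a$. As the cost is positive, $z\in F$. Now extend to a live pair $(F',Y')$ with union $u\cup v\cup w$, a set of size $3a$. Since $x,y,z\in F'$, we have $|Y'|\ge3$. This pair does not have positive cost, a contradiction.
\end{proof}

Fix $n\ge3$, and set
$$\Lambda=\lceil a(1+d^2\ln n)\rceil,\qquad N=2\cdot3^d\Lambda .$$
An ideal of $\CC_d$ on at most $n$ variables has at most $n^d$ generators. By Lemma \ref{lem_log}, all its enlargements have excess at most $\Lambda$.

\begin{lem}\label{lem_reserve}
Let $J$ be an enlargement of an ideal $I\in\CC_d$ on at most $n$ variables. Assume that $I$ has $2\Lambda$ pairwise disjoint small members. Then $e(J)\le1$. If these members all have size less than $a$, then $e(J)\le-\Lambda$.
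\end{lem}

\begin{proof}
Assume that $e(J)>-\infty$, and treat the given members one after another. For the current member $u$, Lemma \ref{lem_live}(3) gives $A\subseteq u$, and we replace $I$ and $J$ by their minors at a live pair $(A-y,y)$. The later members remain members. If $|A|<a$, we take any $y\in A$, and the cost is at most $-1$. If $|A|=a$, then $A=u$ and the cost is $0$. In this case we choose $y$ by Lemma \ref{lem_path}(3) with $t=a+1$.

If the first case occurs $s$ times, \eqref{eq_cost} shows that the original ideal $J$ has excess at most $\Lambda-s$. This proves the second assertion, and also the first when $s\ge\Lambda$. If $s<\Lambda$, the second case occurs more than $\Lambda$ times. The final minor of $I$ then has $m_{a+1}\le n^d(1-1/d)^{\Lambda}<1$, and Lemma \ref{lem_low} applies.
\end{proof}

\begin{lem}\label{lem_key}
Let $J$ be an enlargement of an ideal $I\in\CC_d$ on $V$, where $|V|\le n$. Assume that $b_i(J)\ne0$ and $|V|-ai\ge3$. Let $u,v_1,\ldots,v_N$ be generators of $I$ such that $|v_j\cap u|\le1$ and the sets $v_j\setminus u$ are pairwise disjoint. Then for some $j$ there is a member $w\subseteq u\cup v_j$ of $I$ such that $K=w\cap u$ is small and $(K,\emptyset)$ is not live for $J$.
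\end{lem}

\begin{proof}
For each $j$ there are members $w_j,w_j'\subseteq u\cup v_j$ of $I$ with
$$|w_j\cap u|\le a,\qquad |w_j\setminus u|\le a,\qquad |w_j'\setminus u|<a,\qquad |w_j'\setminus w_j|\le1.$$
Indeed, if $|v_j\setminus u|<a$, take $w_j=w_j'=v_j$. Otherwise let $w_j$ be the first term of a path from $u$ to $v_j$ having $a$ variables outside $u$, and let $w_j'$ be its predecessor.

There are at most $3^d$ nested pairs of subsets of $u$. So there are $2\Lambda$ indices $j$ that give the same sets $K=w_j\cap u$ and $K'=(w_j\cup w_j')\cap u$. For these indices, the sets $w_j'\setminus u$ are pairwise disjoint members of $I_{K',\emptyset}$ of size less than $a$. By Lemma \ref{lem_reserve},
$$\ell(K',\emptyset)+e(J_{K',\emptyset})\le a+1-\Lambda\le 1,$$
so $(K',\emptyset)$ is not live.

Suppose that $(K,\emptyset)$ is live. Then $K'=K+y$ for some $y\notin K$, and $(K,y)$ is live by Lemma \ref{lem_live}(2). Its cost is at most $1$. The sets $w_j\setminus u$, for the same $2\Lambda$ indices, are pairwise disjoint small members of $I_{K,y}$. So $e(J_{K,y})\le1$ by Lemma \ref{lem_reserve}, and \eqref{eq_cost} gives $|V|-ai\le2$, a contradiction.
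\end{proof}

\begin{prop}\label{prop_even}
Let $d=2a\ge4$, and let $I\in\CC_d$ be an ideal on $n\ge2^{20d-1}$ variables. Then $e(I)\le2$.
\end{prop}

\begin{proof}
Suppose that $e(I)\ge3$, and put $L=dN$. We will find a set of controlled size that meets every generator of a suitable minor at least twice.

\medskip
\noindent\textbf{Step 1.} Every ideal $I'\in\CC_d$ on at most $n$ variables with $e(I')\ge3$ has a cover of size at most $L$.

Let $i$ be the index that realizes $e(I')$, and let $J$ be maximal among the enlargements of $I'$ with $b_i(J)\ne0$. By Lemma \ref{lem_log}, $J$ has a generator $u$ that is not small, and $u$ is a generator of $I'$. If $K\subseteq u$ is small, then $K\notin J$, so $b_i(J+(K))=0$ by maximality. Hence $(K,\emptyset)$ is live for $J$ by Lemma \ref{lem_live}(1). If $I'$ had no cover of size at most $dN$, we could successively choose generators $v_1,\ldots,v_N$ disjoint from $u$ and from each other. This would contradict Lemma \ref{lem_key}.

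\medskip
\noindent\textbf{Step 2.} Choice of the minor.

Take a cover of $I$ of size at most $L$, and a maximal subset $Y$ of it such that $(\emptyset,Y)$ is live. Let $Q$ be the rest of the cover, and put $I'=I_{\emptyset,Y}$. Let $n'\ge n-L$ be the number of variables of $I'$. The live pair provides an index $i$ with $b_i(I')\ne0$ and $n'-ai\ge3$. From now on, live pairs refer to $I'$ and this $i$. The set $Q$ covers $I'$. By the maximality of $Y$ and Lemma \ref{lem_live}(2), $(x,\emptyset)$ is live for every $x\in Q$.

\medskip
\noindent\textbf{Step 3.} For $x\in Q$, call a family of generators of $I'$ an \emph{$x$-family} if each of them meets $Q$ exactly in $x$, and any two of them meet exactly in $x$. Then an $x$-family has at most $L+1$ elements.

Suppose that $u,v_1,\ldots,v_{L+1}$ form an $x$-family. Since $L\ge N$, Lemma \ref{lem_key} gives a member $w\subseteq u\cup v_j$ such that $K=w\cap u$ is small and $(K,\emptyset)$ is not live. As $w$ meets $Q$, we have $x\in K$. Applying Lemma \ref{lem_live}(3) to $(x,\emptyset)$ and $K-x$, we get a live pair $(F,y)$ with $x\in F$ and $F+y\subseteq K$. Its cost is at most $0$, so $e(I'_{F,y})\ge3$. But the $L+1$ sets $v_j-x$ are pairwise disjoint members of $I'_{F,y}$. This contradicts Step 1.

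\medskip
\noindent\textbf{Step 4.} Conclusion.

Choose a maximal $x$-family for each $x\in Q$, and let $Z$ be the union of $Q$ and all the chosen generators. Then $|Z|\le dL(L+1)$. Every generator $v$ of $I'$ has at least two variables in $Z$. To see this, we may assume that $v\cap Q=\{x\}$. Then $v\ne\{x\}$ because $(x,\emptyset)$ is live, and $v$ either belongs to the chosen $x$-family or meets one of its elements outside $x$.

Take a live pair with union $Z$. Its minor lies in $\CC_{d-2}$ by Lemma \ref{lem_path}(1). By Lemma \ref{lem_T},
$$ai<n'\le|Z|+T_{d-2}(i)\le|Z|+a+\big(a-\tfrac12\big)i.$$
Thus $i<2(|Z|+a)$ and $n'\le d(|Z|+a)$. Since $\Lambda\le d^3\ln n$, we obtain
$$n\le L+d(|Z|+a)\le3d^2L^2\le12\,d^{10}\,9^d(\ln n)^2 .$$
Using $(\ln n)^2\le\frac94\sqrt n$ and $d^2\le2^d$, we get $n\le 729\,d^{20}\,81^d\le2^{17d+10}<2^{20d-1}$, a contradiction.
\end{proof}

The extremal ideals are given by the next lemma. The construction for odd $d$ is that of \cite[Example 3.11]{DT} and \cite{DV}.

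\begin{lem}\label{lem_sharp}
Let $d\ge3$ and $n\ge d+3$. Put $\epsilon=0$ for odd $d$ and $\epsilon=2$ for even $d$. There is a linearly presented squarefree monomial ideal on $n$ variables, generated in degree $d$, with regularity at least $n+1-\lceil(n-\epsilon)/a\rceil$.
\end{lem}

\begin{proof}
Let $J\ne0$ be generated in degrees at most $d$, and let $J_{[d]}$ be generated by its members of size $d$. The Stanley--Reisner complexes of $J$ and $J_{[d]}$ have the same faces of size at least $d$. By Hochster's formula, the two quotient rings have the same Betti numbers $\beta_{i,j}$ for $j-i\ge d$. So $\reg(J_{[d]})\ge\reg(J)$, and $J_{[d]}$ is linearly presented if the first syzygies of $J$ are generated in degrees at most $d+1$. It is enough to find such a $J$ with $b_i(J)\ne0$ for $i=\lceil(n-\epsilon)/a\rceil$.

For odd $d$, partition the variables into $\lceil n/a\rceil$ small sets, and let $J$ be the complete intersection they generate.

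For even $d$, put $r=\lceil(n-2)/a\rceil-2\ge1$. Partition the variables into two single variables $x,x'$, two sets $p,p'$ of size $a$, and non-empty small sets $q_1,\ldots,q_r$. In monomial notation, let
$$J=(xp,\ pp',\ x'p')+(x,x')(q_1,\ldots,q_r).$$
Two generators with a common factor have least common multiple of degree at most $d+1$. Up to symmetry, the coprime pairs of generators are the outer terms of the triples
$$(xp,\,pp',\,x'p'),\quad (xp,\,xq_j,\,x'q_j),\quad (pp',\,xp,\,xq_j),\quad (xq_j,\,xq_k,\,x'q_k),$$
where $j\ne k$. In each triple, the middle term divides the product of the outer terms and has a common factor with both. So the first syzygies of $J$ are generated in degrees at most $d+1$.

Substituting monomials with disjoint supports for variables preserves minimal free resolutions. We may therefore compute $b_i(J)$ by treating $p,p',q_1,\ldots,q_r$ as variables. The Stanley--Reisner complex then has $r+4$ vertices. It is the union of the simplices $\{p,q_1,\ldots,q_r\}$ and $\{p',q_1,\ldots,q_r\}$ and the edges $\{p,x'\}$, $\{x',x\}$, $\{x,p'\}$. This complex is homotopy equivalent to a circle, so $b_{r+2}(J)\ne0$.
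\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By \eqref{eq_reg}, $\reg(I)=|W|-i+1$ for some $i\ge1$ and some restriction $I'\in\CC_d$ of $I$ to a set $W$ of variables with $b_i(I')\ne0$. Lemma \ref{lem_log} gives $|W|-ai\le a(1+d\ln\mu)$, and (1) follows.

With $\epsilon$ as in Lemma \ref{lem_sharp}, put $h(t)=t+1-\lceil(t-\epsilon)/a\rceil$. This function is non-decreasing on the integers, and $h(n)$ is the bound in (2) and (3). If $|W|<n/2$, then $\reg(I)<n/2\le h(n)$ because $a\ge2$. If $|W|\ge n/2$, then Proposition \ref{prop_odd} or \ref{prop_even} gives $|W|\le ai+\epsilon$. Hence $\reg(I)\le h(|W|)\le h(n)$. The bounds are attained by Lemma \ref{lem_sharp}.
\end{proof}

Parts (2) and (3) do not hold for all $n$, as the following classical Gorenstein ideals of height three show.

\begin{exam}\label{exam_cycle}
Let $d\ge2$ and $n=2d+1$. Let $I$ be generated by the $n$ monomials $x_jx_{j+1}\cdots x_{j+d-1}$, with indices modulo $n$. The union of two generators is a proper cyclic interval, which contains the generators between them. Hence the $n$ linear syzygies between consecutive generators minimally generate the syzygy module. This module has rank $n-1$, so there is a non-zero relation among them. Each generator occurs in exactly two of these syzygies, so every non-zero relation involves all of them, and its multidegree is divisible by $x_1\cdots x_n$. Thus $\reg(I)\ge 2d-1$, whereas the bound stated in \cite[Theorem 1.1]{DV} is $2d-2$.

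For $d=3$ and $f=x_1x_2x_3$, this ideal also contradicts \cite[Lemma 2.5]{DV}, on which the proof there rests. That lemma asserts that $(I+(x_1x_2))_{[3]}$ or its mirror image $(I+(x_2x_3))_{[3]}$ is linearly presented. In the former ideal, no path joins $x_4x_5x_6$ to $x_1x_2x_4$.
\end{exam}

\begin{rem}
We have not determined the maximal regularity for all $n$, and the thresholds in Theorem \ref{thm_main} are not optimized. By \eqref{eq_reg} and Lemmas \ref{lem_T} and \ref{lem_sharp}, the formulas in (2) and (3) give the exact maximum $2d-1$ at $n=2d+2$. This settles the case $d=4$, $n=10$ singled out in \cite{DV}. We do not know whether they hold for every $n\ge2d+2$.
\end{rem}

\section{Ideals satisfying Serre's condition $(S_2)$}\label{sec_cd}

In this section $S$ is an $n$-dimensional regular local ring containing a field, and $I$ is a non-zero proper ideal. Tensor products are derived and taken over $S$. We use three known results.
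\begin{enumerate}
\item[(a)] The injective dimension of a non-zero module $H^q_I(S)$ is at most the dimension of its support. This is due to Huneke and Sharp \cite{HS} in positive characteristic and to Lyubeznik \cite[Corollary 3.6]{Ly} in characteristic zero.
\item[(b)] If $j\in\{1,2\}$ and $\depth S/I\ge j$, then $\cd(S,I)\le n-j$. This follows from \cite{Ha2} for $j=1$ and from \cite{Og,PS} for $j=2$; see \cite[Section 1]{DT}.
\item[(c)] If $S/I$ satisfies $(S_2)$, then all minimal primes of $I$ have the same height \cite{Ha1}.
\end{enumerate}

\begin{lem}\label{lem_tor}
Let $M=H^q_I(S)$, and let $M'$ be any $S$-module. Assume that all primes in the support of $M$ have height at least $h$, and all primes in the support of $M'$ have height at least $h'$. Then $M\otimes M'$ has no cohomology in degrees greater than $n-h-h'$.
\end{lem}

\begin{proof}
Let $\pp$ be a prime of height $t$. The injective hull $E(S/\pp)$ is quasi-isomorphic to $R\Gamma_\pp(S_\pp)[t]$, so
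$$E(S/\pp)\otimes M'\simeq R\Gamma_\pp(M'_\pp)[t].$$
The support of the $S_\pp$-module $M'_\pp$ is empty or has dimension at most $t-h'$. By Grothendieck's vanishing theorem, this complex has no cohomology in degrees greater than $-h'$. The same then holds for $E\otimes M'$ for every injective module $E$. We may assume that $M\ne0$. By (a), $M$ has an injective resolution of length at most $n-h$, and the lemma follows.
\end{proof}

\begin{defn}
For positive integers $j$ and $r$, we say that $I$ satisfies $P(j,r)$ if $H^q_I(S)_\pp=0$ for all $q>r$ and all primes $\pp$ with $\height\pp<q+j$.
\end{defn}

\begin{thm}\label{thm_sub}
If $I$ satisfies $P(j,r)$ and $P(j',r')$, then it satisfies $P(j+j',r+r'-1)$.
\end{thm}

\begin{proof}
The hypotheses pass to localizations. So it suffices to prove that $H^q_I(S)=0$ when $q\ge r+r'$ and $n<q+j+j'$. Put $C=R\Gamma_I(S)$, and consider the truncation triangles
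$$G\to C\to K\to G[1],\qquad G'\to C\to K'\to G'[1],$$
where $G=\tau^{\le r}C$ and $G'=\tau^{\le r'}C$. All these complexes have $I$-torsion cohomology, so they are unchanged by tensoring with $C$.

Tensoring the second triangle with $G$ gives an exact sequence
$$H^q(G)\to H^q(G\otimes K')\to H^{q+1}(G\otimes G').$$
The outer terms vanish, since $q>r$ and $q+1>r+r'$. Hence $H^q(G\otimes K')=0$. Tensoring the first triangle with $K'$, and using $q>r'$, we obtain an injection
$$H^q_I(S)=H^q(K')\hookrightarrow H^q(K\otimes K').$$

The complex $K\otimes K'$ is built by finitely many extensions from the complexes
$$\big(H^s_I(S)\otimes H^{s'}_I(S)\big)[-s-s'],\qquad s>r,\quad s'>r'.$$
By hypothesis, Lemma \ref{lem_tor} applies with $h=s+j$ and $h'=s'+j'$. So none of these complexes has cohomology in degrees greater than $n-j-j'$. As $q>n-j-j'$, we get $H^q(K\otimes K')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cd}]
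We first check $P(2,c)$. Let $q>c$, and let $\pp$ be a prime of height $t\le q+1$. We may assume that $\pp\supseteq I$ and $t\ge q$. Put $j=t-q+1\in\{1,2\}$. By (c), $\dim(S/I)_\pp=t-c\ge j$, so $(S_2)$ gives $\depth(S/I)_\pp\ge j$. By (b), $\cd(S_\pp,IS_\pp)\le t-j=q-1$, as required.

The property $P(2,c)$ implies $P(1,c)$. By Theorem \ref{thm_sub} and induction, $I$ satisfies $P(j,\lceil j/2\rceil(c-1)+1)$ for all $j\ge1$.

Now let $q=\cd(S,I)$ and $j=n-q+1\ge1$. Since $H^q_I(S)\ne0$ and $n<q+j$, we have $q\le\lceil j/2\rceil(c-1)+1$. Equivalently,
$$n\le j+\lceil j/2\rceil(c-1).$$
This reads $n\le m(c+1)$ if $j=2m$, and $n\le m(c+1)+c$ if $j=2m+1$. In both cases
$$\left\lfloor\frac{n}{c+1}\right\rfloor+\left\lfloor\frac{n-1}{c+1}\right\rfloor\le j-1=n-q,$$
which is \eqref{eq_DT}.
\end{proof}

\begin{rem}
Equality holds in \eqref{eq_DT} for $n=2c+1$ and every $c\ge2$, by Example \ref{exam_cycle}, Alexander duality and localization at the graded maximal ideal. In the same way, Lemma \ref{lem_sharp} gives equality when $c\ge3$ is odd and $n\ge 2c+2$ is a multiple of $c+1$. For even $c$ and large $n$, Theorem \ref{thm_main} shows that squarefree monomial ideals fall short of \eqref{eq_DT} by an amount linear in $n$. We do not know whether other ideals attain it there.
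\end{rem}

\end{document}
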